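\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def\Z{\mathbb{Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\Ss{{\mathcal S}}
\def\X{{\mathcal X}}
\def\pr{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The maximal order of the reciprocal sum of divisors of Mersenne numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engberg and Pollack determined $\max_{n\le x}\sum_{p\mid 2^n-1}1/p$ up to an error $o(1)$, assuming the Elliott--Halberstam Conjecture and the Generalized Riemann Hypothesis. We show that the error is $O((\log\log x)^{-1+\epsilon})$, and we obtain the same relative error for the sum over all divisors. Of the two hypotheses we use only GRH, of which a proof has recently been released. The main step is Dickman's law for the shifted primes $p-1$, $p\le X$, with error $O((\log X)^{-1+\epsilon})$.
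\end{abstract}

\maketitle

\section{Introduction}
Put $f(n)=\sum_{p\mid 2^n-1}1/p$ and $F(n)=\sum_{d\mid 2^n-1}1/d$. We study how large these functions can be for $n\le x$. Throughout, $\ell(p)$ is the order of $2$ modulo $p$, $P^+(n)$ is the largest prime factor of $n$, and $\rho$ is Dickman's function.

Erd\H{o}s \cite{erdos71} proved that $\max_{n\le x}f(n)=\log\log\log x+O(1)$. He asked whether the bounded term tends to $C_1-\frac12$, where $C_1$ is the Meissel--Mertens constant. Erd\H{o}s, Kiss, and Pomerance \cite{EKP91} showed that it does not. Engberg and Pollack \cite{EP21} found the right constant: under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH) and a weak Elliott--Halberstam Conjecture,
\begin{equation}\label{eq:EP}
\max_{n\le x}f(n)=\log\log\log x+C_1-\frac12+C_2+o(1),\qquad C_2=\int_1^\infty\frac{\rho(u)}{u}\,\mathrm{d}u.
\end{equation}

Both hypotheses were addressed in 2026. The Elliott--Halberstam Conjecture was needed only to estimate
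\[ \Pi(X,y)=\#\{p\le X:P^+(p-1)\le y\}, \]
and OpenAI \cite{PD} proved that $\Pi(X,X^{1/u})\sim\rho(u)\pi(X)$ for fixed $u$. A proof of GRH, with a Lean formalization, was released in December \cite{ERH}. Together these make \eqref{eq:EP} unconditional, but they give no rate of convergence.

Lichtman \cite{lichtman} refined the estimates of \cite{PD}. He saves a factor $(\log X)^{1/2-\epsilon}$ for the M\"obius function on shifted primes, and he also quantifies the remainder for $\Pi$. A comparison theorem of Hughes, in the form quoted in \cite[(2.6)]{shunia}, saves $(\log X)^{1/4}$ for bounded multiplicative functions of $p-1$. We know of no exponent beyond $\frac12$ in this literature. By the argument of \S\ref{sec:f}, that exponent corresponds to an error $O((\log\log x)^{-1/2+\epsilon})$ in \eqref{eq:EP}. Our first theorem doubles it.

\begin{thm}[using GRH]\label{thm:f} For each fixed $\epsilon>0$ and all large $x$,
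\[ \max_{n\le x}f(n)=\log\log\log x+C_1-\frac12+C_2+O\big((\log\log x)^{-1+\epsilon}\big). \]
\end{thm}

\noindent We use GRH freely and treat \cite{ERH} as a black box. Granting that very recent work, all of our theorems are unconditional. Without it, they are conditional on GRH alone. We expect the exponent $1$ to be best possible, but we do not prove this; see \S\ref{sec:remarks}.

The companion estimate \cite[Theorem 1.2]{EP21} improves in the same way. Here $\gamma$ is Euler's constant.

\begin{thm}[using GRH]\label{thm:F} For each fixed $\epsilon>0$ and all large $x$,
\[ \max_{n\le x}F(n)=\tfrac12e^{\gamma+C_2}\log\log x+O\big((\log\log x)^{\epsilon}\big). \]
\end{thm}

Both results rest on the next theorem, whose proof occupies most of the paper.

\begin{thm}[using GRH]\label{thm:smooth} Fix $\epsilon>0$. Uniformly for $X\ge y\ge2$, with $u=\log X/\log y$,
\[ \Pi(X,y)=\frac{X}{\log X}\Big(\rho(u)+O\big((\log X)^{-1+\epsilon}\big)\Big). \]
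\end{thm}

The method of \cite{PD}, which descends from Helfgott and Radziwi\l\l\ \cite{HR}, extracts a few prime factors of $p-1$, of size up to $P$, and takes a high moment of an associated operator. The order of the moment is at least about $\log P$, and each step prescribes a residue class to a modulus of size about $P$. This confines $\log P$ to $(\log X)^{1/2}$. A proportion of about $(\log X)^{-1/2}$ of shifted primes then have no usable factors.

We allow $\log P$ to be as large as $(\log X)^{1-\epsilon}$. A doubling construction (\S\ref{sec:walks}) produces long walks whose endpoints are spread over a fixed power of $P$ positions. It needs only a divisor bound, and no equidistribution along the walk. After that, a moment of small order suffices (\S\ref{sec:upper}).

Several ingredients come from \cite{PD}: the determinant equation, the use of auxiliary ``pads'', the lattice argument of Lemma \ref{lem:minor}, and the idea of remembering earlier primes, which underlies Lemma \ref{lem:random}. We prove the versions that we need. The plan of first spreading a walk and then applying a spectral bound is familiar from Bourgain and Gamburd \cite{BG08}.

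\section{The maximal order of $f(n)$: Proof of Theorem \ref{thm:f}}\label{sec:f}
In this section and the next we assume Theorem \ref{thm:smooth}. The outline is that of \cite{EP21}.

\subsection{Preliminaries}
\begin{lem}\label{lem:sum} For $z\ge3$,
\[ \sum_{\substack{p>2\\P^+(p-1)\le z}}\frac1p=\log\log z+C_1-\frac12+C_2+O\big((\log z)^{-1+\epsilon}\big). \]
\end{lem}
\begin{proof} Mertens' theorem handles $p\le z$ with error $O(1/\log z)$. The remaining primes contribute $\int_z^\infty\Pi(t,z)t^{-2}\,\mathrm{d}t+O(1/\log z)$. Insert Theorem \ref{thm:smooth} and substitute $t=z^u$.
\end{proof}

The next lemma is due to Kurlberg and Pomerance \cite[Theorem 23]{KP05}.

\begin{lem}[using GRH]\label{lem:KP} For $1\le Y\le\log X$,
\[ \#\{p\le X:\ell(p)\le p/Y\}\ll\frac{X}{Y\log X}+\frac{X\log\log X}{(\log X)^2}. \]
\end{lem}

\subsection{Proof of the lower bound in Theorem \ref{thm:f}}
Put $z=\log x$, and let $n_0$ be the least common multiple of the integers up to $z/2$. Then $n_0\le x$ for large $x$. An odd prime $p$ with $P^+(p-1)\le z/2$ divides $2^{n_0}-1$ unless $p-1$ has a squarefull divisor exceeding $z/2$. The exceptions have reciprocal sum at most
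\[ \sum_{\substack{m>z/2\\m\text{ squarefull}}}\frac1m\sum_{P^+(k)\le z}\frac1k\ll z^{-1/2}\log z. \]
Lemma \ref{lem:sum} now gives the required lower bound for $f(n_0)$.

\subsection{Proof of the upper bound in Theorem \ref{thm:f}}
Let $n\le x$ and $Z=z(\log z)^4$. By Lemma \ref{lem:sum}, it is enough to show that the primes $p\mid2^n-1$ with $P^+(p-1)>Z$ have reciprocal sum $O(\log\log z/\log z)$.

Those with $\ell(p)\le p/\log p$ are acceptable by Lemma \ref{lem:KP}, applied on dyadic intervals. Those with $p>e^Z$ contribute at most $xe^{-Z}$. For the rest, $(p-1)/\ell(p)<Z$, so $q=P^+(p-1)$ divides $\ell(p)$, which divides $n$.

Fewer than $d$ primes have $\ell(p)=d$, and all are $1$ modulo $d$, so their reciprocal sum is at most $\log(ed)/d$. The remaining contribution is therefore at most
\[ \sum_{\substack{q\mid n\\q>Z}}\frac{\log(eq)}{q}\sum_{d\mid n}\frac{\log(ed)}{d}\ll\frac zZ\cdot\frac{\sigma(n)}{n}\Big(1+\sum_{k\mid n}\frac{\Lambda(k)}{k}\Big)\ll\frac{1}{(\log z)^2}. \]
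This completes the proof. \qed

\section{The maximal order of $F(n)$: Proof of Theorem \ref{thm:F}}
Put $C_3=\sum_{p>2}(\log\frac p{p-1}-\frac1p)=\gamma-C_1-\log2+\frac12$. For every $n$,
\[ \log F(n)=\sum_{p^e\parallel2^n-1}\Big(\log\frac p{p-1}+\log(1-p^{-e-1})\Big)\le f(n)+C_3. \]
Every odd number up to $z/2$ divides $2^{n_0}-1$. So for $n=n_0$, all odd primes up to $z/2$ occur in this sum, and always $p^{e+1}\ge\max\{p^2,z/2\}$. Hence $\log F(n_0)=f(n_0)+C_3+O(z^{-1/2})$. Insert the bounds of \S\ref{sec:f} and exponentiate. \qed

\section{Smooth shifted primes: Proof of Theorem \ref{thm:smooth}}
Let $X$ be large and $L=\log X$. We may suppose that $1/\epsilon$ is an integer, at least $10$. Let $K$ be a large integer depending only on $\epsilon$. For $1\le i\le1/\epsilon-2$, the \textsf{block} $\B_i$ is the set of primes $q$ with $L^{i\epsilon}<\log q\le L^{(i+1)\epsilon}$.

Fix blocks $\B_i,\B_j$ with $j\ge i+2$, and powers of two $C,P$. A \textsf{label} is an integer $a=cp$, where the \textsf{cofactor} $c\in(C,2C]$ is a product of $K$ distinct primes of $\B_i$, and the \textsf{leading prime} $p\in(P,2P]$ lies in $\B_j$. Let $\A$ be the set of labels, assumed nonempty, and put $Y=CP$. Then $\A\subset(Y,4Y]$ and $\log P\le L^{1-\epsilon}$. The numbers $L$ and $C$ are $P^{o(1)}$, as is any product of $O(L^{\epsilon/2})$ primes of $\B_i$.

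The following Type II estimate is proved in \S\S\ref{sec:det}--\ref{sec:upper}.

\begin{prop}[using GRH]\label{prop:II} Suppose that $MN\asymp X$, $M\ge X^{1/200}$, and $N\ge X^{1/200}M$. Let $\alpha$ be real and supported in $(M,2M]$, with $|\alpha|\le1$. Let $\beta$ be the restriction of $\mu$ to a subinterval of $(N,2N]$. If $K$ is large enough in terms of $\epsilon$, then for large $X$,
\[ \sum_k\Big(\sum_{a\in\A}(\alpha*\beta)(ak+1)\Big)^2\le XYL^{-30}. \]
\end{prop}

Our Type I estimate is a special case of a theorem of Fouvry and Radziwi\l\l\ \cite[Corollary 1.1(i)]{FR22}, summed over dyadic ranges. Their level of distribution is $17/33-o(1)$ when one factor is short.

\begin{prop}\label{prop:I} Let $\exp(L^\epsilon)\le P\le X^{1/1000}$ and $w(h)=\sum_{h=pk}\delta(k)$, where $p$ runs over the primes in a subinterval of $(P,2P]$ and $|\delta(k)|\le\tau(k)$. For fixed $A$, uniformly for $t\le2X$,
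\[ \sum_{d\le X^{0.51}}\Big|\sum_{\substack{h\le t\\d\mid h+1}}w(h)-\frac1{\varphi(d)}\sum_{\substack{h\le t\\(h,d)=1}}w(h)\Big|\ll XL^{-A}. \]
\end{prop}

We also use Shiu's bounds \cite{shiu} for divisor sums in intervals and progressions, and the following consequence of \cite{shiu,NT98}. For multiplicative $g$ with $0\le g\le1$,
\begin{equation}\label{eq:NT}
\sum_{h\le2X}g(h)\big(1+\Lambda(h+1)\big)\ll X\exp\Big(\sum_{q\le X}\frac{g(q)-1}{q}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}] We prove the theorem with $6\epsilon$ in place of $\epsilon$. By monotonicity in $y$ and the bound $\rho(L^\epsilon)\ll1/L$, we may assume that $\log y\ge L^{1-\epsilon}$. Let $\chi$ be the indicator of the $y$-smooth numbers, and put
\[ \mathfrak S(h)=\prod_{q\mid h}\frac q{q-1}\prod_{q\nmid h}\Big(1-\frac1{(q-1)^2}\Big). \]
We claim that
\begin{equation}\label{eq:compare}
\sum_{X<h+1\le2X}\chi(h)\big(\Lambda(h+1)-\mathfrak S(h)\big)\ll XL^{-1+6\epsilon}.
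\end{equation}

Let $\omega_i(h)$ count the primes of $\B_i$ dividing $h$. Call $h$ \textsf{usable} if $\omega_i(h)\ge K$ and $\omega_j(h)\ge1$ for some $j\ge i+2$. An unusable $h$ has $\omega_i(h)<K$ for all but at most two $i$. Fix two exceptional blocks, and apply \eqref{eq:NT} with $g(q^e)=\epsilon$ for $q$ in the other blocks and $g(q^e)=1$ otherwise. Then $g(h)\gg1$ for the corresponding $h$, and $\mathfrak S(h)\ll\log L$. So the unusable $h$ contribute $O(XL^{-1+5\epsilon}\log L)$ to \eqref{eq:compare}.

Classify the usable $h$ by the least possible $i$, and then the least possible $j$. Minimality is a condition on the other blocks; let $\chi'$ be its indicator. In the manner of Ramar\'e's identity, put
\[ w(h)=\sum_{h=cpk}\chi(k)\chi'(k)\binom{\omega_i(k)+K}{K}^{-1}\frac1{\omega_j(k)+1}, \]
where $c$ is a product of $K$ distinct primes of $\B_i$ and $p\in\B_j$. Then $0\le w\le1$. Moreover, $w$ is the restriction of $\chi$ to our class, except at the $O(Xe^{-L^\epsilon})$ integers divisible by the square of a prime from a block. It thus suffices to prove \eqref{eq:compare} with $w$ in place of $\chi$.

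Take $U=X^{0.505}$ and $V=X^{0.005}$. Beyond $V$, Vaughan's identity reads
\[ \Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le V}*1+\mu_{>U}*(\Lambda_{>V}*1). \]
In the last term, split both variables into intervals of ratio $1+L^{-4}$. The boxes meeting the boundary of the range contribute $O(X/L^2)$. There are $O(L^9)$ other boxes and $O(L^2)$ pairs $C,P$. Each choice contributes $O(XL^{-14})$, by Cauchy's inequality and Proposition \ref{prop:II}.

By Proposition \ref{prop:I} and partial summation, the first two terms may be replaced, with total error $O(X/L)$, by
\[ \sum_{\substack{d\le U\\(d,h)=1}}\mu(d)\Bigg(\frac{\log((h+1)/d)}{\varphi(d)}-\sum_{\substack{e\le V\\(e,h)=1}}\frac{\Lambda(e)}{\varphi(de)}\Bigg). \]
The series $\sum_{(d,h)=1}\mu(d)\varphi(e)\varphi(de)^{-1}d^{-s}$ equals $1/\zeta(1+s)$ times an Euler product. That product is at most $X^{o(1)}$ in modulus for $\Re s\ge-1/2$, and it equals $\mathfrak S(h)$ when $e=1$ and $s=0$. By Perron's formula and RH, the last display is $\mathfrak S(h)+O(1/L)$. This proves \eqref{eq:compare}.

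Finally, $\mathfrak S=1*\mathfrak s$, where $\mathfrak s(d)=\mathfrak S(2)\prod_{q\mid d,\,q>2}(q-2)^{-1}$ for even squarefree $d$, and $\mathfrak s(d)=0$ otherwise. We have $\sum\mathfrak s(d)/d=1$ and $\sum\mathfrak s(d)d^{-1/2}<\infty$. The number of $y$-smooth integers up to $t$ is $t\rho(\log t/\log y)+O(t/\log y+1)$ (see \cite[Chapter III.5]{tenenbaum}), and $|\rho'|\le1$. Truncating at $d\le L^2$, we get
\[ \sum_{X<h+1\le2X}\chi(h)\mathfrak S(h)=X\rho(u)+O(XL^{-1+\epsilon}). \]
Combine this with \eqref{eq:compare}, remove the weight $\log p=L+O(1)$, and sum over dyadic intervals down to $X/L^2$.
\end{proof}

\section{Preliminaries on the determinant equation}\label{sec:det}
We keep the notation of Proposition \ref{prop:II}. Let $\eta>0$ be a sufficiently small absolute constant, and put $Q=P^\eta$ and $G=Q^5$. The exponents in $Q^{O(1)}$ and $L^{O(1)}$ do not depend on $\eta$, $\epsilon$, or $K$. We often use Schur's test: the squared norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum.

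\subsection{Edges and degrees}
A \textsf{vertex} is a point $(m,s)\in\Z^2$ with $M<m\le2M$. In inner products and norms, each vertex has mass $1/X$. A \textsf{term} from $(b,v)$ to $(a,v')$ consists of coprime labels $b,a$ and vertices $v=(m,s)$, $v'=(r,n)$. Its \textsf{defect} is
\[ bmn-ars-b+a=\det(u,u')-b+a,\qquad\text{where }u=(m,as),\ u'=(r,bn). \]
Reversing a term negates its defect. An \textsf{edge} is a term of defect zero. On an edge, $mn\equiv1\pmod a$ and $rs\equiv1\pmod b$. Let $\deg(b,v)$ count the edges from $(b,v)$.

A vertex $u=(m,x)$ is \textsf{regular} if $(m,x)\le G$ and no nonzero $u'=(r,x')\in\Z^2$ has both $|r|<MY^{-3/5}$ and $|\det(u,u')|<Y^{2/5}$. This depends only on $m$ and $x\bmod m$. A term is regular if $(m,as)$ and $(r,bn)$ are.

A \textsf{mean} over vertices is taken over $m$ and over a period in $s$. Our periods are at most $MX^{o(1)}$, so a nonnegative periodic quantity, summed over $|s|\ll N$, is $O(X)$ times its mean.

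\begin{lem}\label{lem:deg}\mbox{ }
\begin{enumerate}
\item[(i)] Fix $m$, $s\bmod m$, and either one of the two labels. The mean number of edges is $O(1)$.
\item[(ii)] For each $b$, the mean of $\deg(b,v)^2$ is $O(L^3)$.
\item[(iii)] For each $a$, the proportion of $v$ with $(m,as)$ irregular is at most $P^{o(1)}/G$.
\end{enumerate}
\end{lem}
\begin{proof} The edge condition is $ars\equiv a-b\pmod{bm}$. It forces $(a,m)=(r,b)=1$.

(i) Put $d=(m,s)$. The congruence modulo $m$ requires $d\mid a-b$, and then allows at most $d$ values of $r$. As $a\ne b$, there are $O(Y)$ choices for $r$ and the free label. Writing $s=s_0+jm$, each choice occurs for at most one $j\bmod b$.

(ii) Two solutions $(a,r)$, $(a',r')$ satisfy $r'=r+jb$ with $|j|\le M/Y$. Eliminating $s$ gives
\[ m\mid(a'-a)r+ja'(b-a). \]
Given these data, there are at most $(r,m)$ values of $s\bmod bm$, and $(r,m)\mid b-a$. If $a\ne a'$, there are at most $(m,a'-a)$ values of $r$ for each $j$. Summing $(m,a'-a)(m,b-a)$ over $a,a',j$ gives $O(YM\tau(m)^2)$. If $a=a'$, then $m\mid j(b-a)$, which leaves $O(1)$ values of $j$. Summing $(r,m)$ over $a,r$ then gives $O(YM\tau(m))$. Divide by $bm$ and average over $m$.

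(iii) If $(m,as)>G$, then the leading prime of $a$ divides $m$, or $(m,s)>G/2C$. This happens for a proportion at most $P^{o(1)}/G$. Otherwise an offending $u'$ has $r\ne0$ and $t=\det(u,u')\ne0$. For each $r$, the congruence $ars\equiv-t\pmod m$ has at most $2Y^{2/5}$ solutions $(s\bmod m,t)$ with $0<|t|<Y^{2/5}$. This gives a proportion $O(Y^{-1/5})$.
\end{proof}

\subsection{Major and minor arcs}
Let $c_q$ be Ramanujan's sum. Put $H=\lfloor Y/Q^2\rfloor$ and
\[ \nu(t)=\frac{\max\{H-|t|,0\}}{H^2}\sum_{q\le Q}c_q(t),\qquad\kappa(t)=1_{t=0}-\nu(t). \]
Then $\nu\ll Q^4/Y$ and $\sum_t|\kappa(t)|\ll Q^2$.

Define symmetric matrices $E$, $E_\nu$, $B$ on the vertices as follows. The $(v,v')$ entry is $1/(3Y)$ times a sum over the terms from $v$ to $v'$. For $E$ we count edges. For $E_\nu$ we sum $\nu$ of the defect. For $B$ we sum $\kappa$ of the defect, over regular terms only. Put $\Phi(m,s)=\alpha(m)\beta(s)$.

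Fix $v$ and $b$. There are $O(Y+d)$ lattice points $(ar,n)$ with $|bmn-ars|\le4Y$, where $d=(bm,s)$, and each arises from at most $P^{o(1)}$ labels $a$. Hence
\begin{equation}\label{eq:numass}
\sum|\nu(\text{defect})|\le P^{o(1)}Q^4(1+d/Y).
\end{equation}
The same argument applies when $v$ and $a$ are fixed and $s\asymp N$, with $d=(m,as)$.

\begin{lem}[using GRH]\label{lem:major} We have $\|E\Phi-B\Phi\|_1\le Q^{-1+o(1)}$.
\end{lem}
\begin{proof} The mean of $(m,as)$ is at most that of $(m,a)\tau(m)$, which is $P^{o(1)}$. By Lemma \ref{lem:deg}(i), (iii), \eqref{eq:numass}, and symmetry, the irregular terms contribute at most $P^{o(1)}Q^4/G$. It remains to bound $\langle g,E_\nu\Phi\rangle$ for $|g|\le1$, with $g$ supported on $s\asymp N$.

Fix $q\le Q$ and the two coprime cofactors. Each pair $a,b$ admits $O(XL^3)$ quadruples $m,n,r,s$ with $bmn-ars\ll Y$. So we may allow the leading primes to coincide, at a cost of $Q^{O(1)}/P$. Split $m,n,r,s$ and the leading primes into classes modulo $q$ and intervals of ratio $1+Q^{-8}$. There are $Q^{O(1)}$ pieces in all.

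On each piece the value of $c_q$ is constant. Where $bmn-ars\ll Y$, the defect is
\[ Z_0\log\frac{bmn}{ars}-t_0+O(YQ^{-8}), \]
with constants $Z_0\asymp XY$ and $t_0\ll Y$. Dropping the error from the triangular weight costs $O(L^3Q^{-2})$ in total. By Fourier inversion, each piece then contributes at most
\[ \frac{Q^{O(1)}}{X^2P}\int_{-\infty}^\infty|D_1(\xi)D_2(\xi)D_3(\xi)|\min\{1,(XQ^2/\xi)^2\}\,\mathrm{d}\xi. \]
Here $D_1=\sum g(m,s)(m/s)^{i\xi}$, $D_2=\sum\alpha(r)\beta(n)(n/r)^{i\xi}$, and $D_3=\sum p^{i\xi}$, all restricted to the piece. The other prime sum has been bounded trivially.

For $T\ge X$, counting solutions of $ms'-m's\ll1$ gives $\int_{-T}^T(|D_1|^2+|D_2|^2)\ll TXL^3$. For $|\xi|\ge P^{1/2}$, GRH gives $D_3\ll P^{1/2}\log^2(X|\xi|)$. For $|\xi|<P^{1/2}$, it gives $D_2\ll MN^{3/4}$, from the sum over $\mu(n)$. So the pieces contribute at most $Q^{O(1)}P^{-1/2}$ in total.
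\end{proof}

\begin{lem}\label{lem:minor} Consider the matrix $\kappa(\det(u,u')-b+a)$, whose rows $(u,a)$ and columns $(u',b)$ consist of a regular vertex and an integer in $(Y,4Y]$. Its norm is $O(Y/Q)$.
\end{lem}
\begin{proof} An entry vanishes unless the slopes of $u,u'$ differ by at most $4Y/M^2$. It thus suffices to treat the vertices with slope in an interval of length $O(Y/M^2)$. Choose a regular $u_0$ among them.

The map $u=(m,x)\mapsto(m/M,\det(u_0,u)/Y)$ sends these vertices into a bounded region. It sends $\Z^2$ to a lattice of covolume $\asymp1/Y$ with first minimum at least $Y^{-3/5}$. In a reduced basis, our vertices therefore have coordinates $|z_i|\le N_i$, where $N_1N_2\ll Y$ and $N_i\ll Y^{3/5}$. Also, $\det(u,u')=\pm(z_1z_2'-z_2z_1')$.

By Parseval's identity in $a$ and $b$, the norm is at most the supremum over $\theta$ of $|\hat\kappa(\theta)|$ times the norm of the matrix $e(\theta\det(u,u'))$, where $e(t)=e^{2\pi it}$. Choose a reduced fraction with $q\le Y/Q$ and $|\theta-j/q|\le Q/(qY)$. By the large sieve, $e(\theta z_1z_2')$ has squared norm $O((N_1/q+1)(N_2+q))$. Taking a tensor product, $e(\theta\det(u,u'))$ has norm $O(Y/q+Y^{3/5}+q)$.

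Now $\hat\nu$ is the sum of the translates of $(\sin\pi H\theta/(H\sin\pi\theta))^2$ by the reduced fractions modulo $1$ of denominator at most $Q$. Hence $\hat\kappa\ll1$ everywhere, and $\hat\kappa(\theta)\ll Q^{-2}$ if $q\le Q$. The lemma follows.
\end{proof}

\subsection{A divisor bound}
The next lemma will show that steps from different positions seldom impose the same congruence condition.

\begin{lem}\label{lem:divisor} Let $(m_1,x_1)$, $(m_2,x_2)$ be regular. Let $c_i,z_i$ be integers with $1\le c_i\le2C$, and let $A_0,A_1,A_2$ be nonzero integers of size at most $X^{O(1)}$. There are at most $P^{5/6}$ triples $(p,r_1,r_2)$, with $p\in(P,2P]$ prime and $r_i\in(M,2M]$, such that
\[ x_ir_i+c_ip\equiv z_i\pmod{m_i}\quad(i=1,2),\qquad p\mid A_0r_1r_2+A_1r_1+A_2r_2. \]
\end{lem}
\begin{proof} The two congruences define a coset of a lattice of index at most $4M^2$ in $\Z^3$. Give $(q,y_1,y_2)$ the norm $\max\{|q|/P,|y_1|/M,|y_2|/M\}$. By regularity, nonzero lattice vectors have norm at least $\frac12Y^{-3/5}$. Minkowski's second theorem then provides independent lattice vectors $w=(q,y_1,y_2)$ and $w'$ of norm at most $P^{-1/5+o(1)}$. Here $q\ne0$, since otherwise $w$ would have norm at least $1/G$.

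A ball of bounded radius contains $O(PG^2)$ points of the coset. So our triples lie on at most $P^{4/5+o(1)}G^2$ lines parallel to $w$, and likewise for $w'$. Put $R_i=qr_i-y_ip$ and
\[ R=A_0R_1R_2+qA_1R_1+qA_2R_2. \]
Then $p\mid R$, and $R$ is constant on lines parallel to $w$. Each such line with $R\ne0$ contains $O(L)$ of our triples. The equation $R=0$ defines an irreducible conic in the $(R_1,R_2)$-plane, and a line parallel to $w'$ maps injectively to a line in that plane. So each line parallel to $w'$ contains at most two triples with $R=0$.
\end{proof}

\section{Walks with well-spread endpoints}\label{sec:walks}
Suppose, for a contradiction, that Proposition \ref{prop:II} fails. Expand its square. There are $O(Y^2e^{-L^\epsilon})$ pairs of labels with a common factor, and each contributes $O(XL^3/Y)$ by Shiu's bound. For coprime $a,b$, the equations $mn=ak+1$, $rs=bk+1$ describe exactly the edges. Hence $\langle\Phi,E\Phi\rangle\gg L^{-30}$, and so
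\begin{equation}\label{eq:bias} \|E\Phi\|_2\gg L^{-30}. \end{equation}

\subsection{Pruning}
Put $\Delta=L^{124}$. \textsf{Retain} an edge if it is regular and, at each of its ends, both the degree and the gcd of the coordinates of the vertex are at most $\Delta$. Let $T(v,v')$ be the number of retained edges from $v$ to $v'$, divided by $3Y\Delta$. Then $T$ is symmetric, with row sums at most $1$.

\begin{lem}\label{lem:prune} There is a function $\Phi_1$, supported on $s\asymp N$, with
\[ \|\Phi_1\|_\infty\le P^{o(1)},\quad\|\Phi_1\|_2\ll L^{3/2},\quad\|\Phi_1-B\Phi\|_1\le Q^{-1+o(1)},\quad\|T^2\Phi_1\|_2\ge L^{-O(1)}. \]
\end{lem}
\begin{proof} We have $|E\Phi(v)|\le Y^{-1}\sum_b\deg(b,v)$, so $\|E\Phi\|_2\ll L^{3/2}$. Fix a cofactor $c$, as well as $m$ and $s\bmod cm$, and write $s=s_0+jcm$. Then $\deg(cp,v)$ has period $p$ in $j$, with mean $O(C)$. Subtract these means and apply the dual large sieve in $j$. By Lemma \ref{lem:deg}(ii), $|E\Phi|$ is at most $O(C)$ plus a function of squared norm $O(L^3/P)$.

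Let $\Phi_1=E\Phi$ where $|E\Phi|\le C^2$, and $\Phi_1=0$ elsewhere. Then $\|\Phi_1-E\Phi\|_2\le P^{-1/3}$. With Lemma \ref{lem:major}, this gives the first three claims.

Let $d(b,v)$ count the discarded edges from $(b,v)$; it has period $bm$ in $s$. The pairs $(b,v)$ with excessive degree or gcd have density $O(1/\Delta)$. By Lemma \ref{lem:deg}, Cauchy's inequality, and symmetry, $d$ has mean $O(L^{3/2}\Delta^{-1/2})$ over $b\in(Y,4Y]$ and $v$. Given $m$ and $s\bmod m$, the quantities $d(b,v)$ and $d(b',v)$ are independent when $(b,b')=1$, and each has mean $O(1)$. Using Lemma \ref{lem:deg}(ii) for the other pairs,
\[ \|E\Phi-\Delta T\Phi\|_2^2\ll L^{3/2}\Delta^{-1/2}+L^3e^{-L^\epsilon}=o(L^{-60}). \]
By \eqref{eq:bias}, $\Delta\langle T\Phi_1,\Phi\rangle\gg L^{-60}$. To finish, use $\|T\Phi_1\|_2^2\le\|\Phi_1\|_2\|T^2\Phi_1\|_2$.
\end{proof}

\subsection{States and walks}
Put $J=\lfloor L^{\epsilon/2}\rfloor$. Let $\Sigma_k$ be the reciprocal sum of the products of $k$ distinct primes from the block that supplies the cofactors. Choose $D_0$ so that the set $\D$ of products of $J$ such primes in $(D_0,2D_0]$ has $\#\D\ge D_0\Sigma_J/L$. These are the pads. Let $\Ss_0$ be the set of integers $Db$ with $D\in\D$, $b\in\A$, and $(D,b)=1$. Since $\Sigma_{J+K}\le(\log L/J)^K\Sigma_J$,
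\begin{equation}\label{eq:pads} \#\Ss_0\le4D_0Y\Sigma_{J+K}\le L^2J^{-K}Y\#\D. \end{equation}

A \textsf{frame} is a product $\Ss$ of $\Ss_0$ with $O(\log L)$ copies of $\Z\cap(Y,4Y]$. Its factors are \textsf{slots}. A \textsf{state} is a pair $(\mathbf s,v)$ with $\mathbf s\in\Ss$ and $v=(m,s)$ a vertex. Write $S$ for the product of the entries of $\mathbf s$. Both $S$ and $\#\Ss$ are at most $P^{O(\log L)}$, and $S$ varies over $\Ss$ by a factor at most $L^{O(1)}$. Inner products on states are averaged over $\Ss$. We regard a function of $v$ as a function on states.

The \textsf{position} of a state is $s/(Sm)$. The \textsf{shear} $s\mapsto s+Sm$ increases it by $1$, and has finitely many orbits. A \textsf{walk} is a nonnegative matrix on states that commutes with the shear and has all row and column sums at most $1$. A walk extends to a larger frame by leaving the new slots unchanged.

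There are two kinds of \textsf{elementary} walk. For a slot other than $\Ss_0$, each retained edge from $(b,v)$ to $(a,v')$ changes the entry of that slot from $b$ to $a$ and the vertex from $v$ to $v'$, with weight $1/\Delta$. Applying this walk to a function that does not depend on the slot, and then averaging over the slot, is the same as applying $T$. The walk $W_0$ instead changes the entry in $\Ss_0$ from $Db$ to $Da$, for $D\in\D$ coprime to $ab$, with weight $1/(\Delta J^K)$.

Both kinds are symmetric. They commute with the shear because it preserves $bmn-ars$. The row sums of $W_0$ are at most $\binom{J+K}K J^{-K}\le1$. An elementary step changes the position by
\begin{equation}\label{eq:move} \frac{b-a}{Samr}\ll\frac1{SM^2}. \end{equation}

Call a walk \textsf{$(\sigma,\vartheta)$-spread} if it is the sum of two walks with the following properties. Each row of the first gives total weight at most $\sigma$ to the states at any one position. The row sums of the second have average at most $\vartheta$ over the shear orbits. This property survives adding slots, and it survives multiplying on the left by any walk.

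\begin{lem}\label{lem:start} The walk $W_0$ is $(LJ^{-K},0)$-spread.
\end{lem}
\begin{proof} Fix the initial state and the final position. These determine the leading prime of $b$ and the ratio $bn/(ar)$. Since $(ar,bn)=(r,n)\le\Delta$, there are at most $\Delta$ choices for the pair $ar,bn$. Each determines $b-a=bmn-ars$ and leaves at most $L$ choices for the leading prime of $a$. The leading primes are distinct and exceed the cofactors, so the value of $b-a$ now determines both cofactors. Thus at most $\Delta L$ edges contribute.
\end{proof}

The next lemma is the key step. A new slot records, through its leading prime, where the first half of a walk ended.

\begin{lem}\label{lem:double} Let $W$ and $W'$ be $(\sigma,\vartheta)$-spread and $(\sigma',\vartheta')$-spread, where $\sigma\le1$ and $W$ moves positions by less than $1$. Let $T_1$ be the elementary walk of a new slot. Then $WT_1W'$ is $(2L\sigma\sigma',\ \vartheta+\vartheta'+2P^{-1/7}/\sigma)$-spread.
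\end{lem}
\begin{proof} At a cost of $\vartheta+\vartheta'$, discard the exceptional parts of $W$ and $W'$. A random shear orbit in the new frame is obtained as follows. Choose an old orbit and a representative $x$. Choose the new entry $b$, with probability $\asymp1/Y$. Finally shear $x$ by $h$, with $h$ uniform modulo $b$.

In the resulting row of $WT_1$, let $\pi(p')$ be the weight of the paths whose new label has leading prime $p'$. Then
\[ \pi(p')^2\le\sigma\pi(p')+\pi_2(p'), \]
where $\pi_2(p')$ counts, with weights, the pairs of such paths whose $W$-steps end at different positions. We claim that $\sum_{p'}\pi_2(p')$ has average at most $P^{-1/7}$.

Fix $x$ and the two ends of the $W$-steps. After shearing, their vertices are $(m_i,s_i+hS_im_i)$. The following edges have labels $b=cp$ and $a_i$, and end at vertices $(r_i,n_i)$. There are at most $P^{1+o(1)}$ choices of $c,a_1,a_2$, since $a_1,a_2$ share their leading prime. The edge conditions give
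\[ a_is_ir_i+cp\equiv a_i\pmod{m_i},\qquad r_i(s_i+hS_im_i)\equiv1\pmod p. \]
Eliminating $h$,
\[ p\mid(s_1S_2m_2-s_2S_1m_1)r_1r_2+S_1m_1r_1-S_2m_2r_2. \]
The first coefficient is nonzero because the positions differ. Lemma \ref{lem:divisor} leaves at most $P^{5/6}$ triples $(p,r_1,r_2)$. If $p\nmid S_1m_1$, each triple determines $b$ and $h\bmod p$, and so has probability $O(P^{-2})$. The labels $b$ with $p\mid S_1m_1$ have total probability $O(L/P)$, and the rows of $T_1$ have sum at most $1$. Altogether we obtain at most $P^{-1/6+o(1)}$, which proves the claim.

If $\pi(p')>2\sigma$, then $\pi(p')\le\pi_2(p')/\sigma$. Discard these paths, at a cost of $P^{-1/7}/\sigma$. Also discard the paths of $WT_1W'$ that end at a state with $p'\mid s$. Since column sums are at most $1$, this costs at most $1/P$.

On every remaining path, $p'$ divides the reduced denominator of the final position, which is at most $X$. A given position thus allows at most $L$ primes $p'$, and each contributes at most $2\sigma\cdot\sigma'$.
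\end{proof}

\begin{prop}\label{prop:lower} If $K$ is large enough, there is a $(P^{-1/200},P^{-1/10})$-spread walk $U$, a product of $O(L)$ elementary walks, such that
\[ |\langle g,U\Phi_1\rangle|\ge Q^{-2/3} \]
for some function $g$ on the vertices with $|g|\le1$, supported on $|s|\ll N$.
\end{prop}
\begin{proof} Put $g_0=\Phi_1\pm T\Phi_1$ and $g=Tg_0$. The two values of $\langle g,Tg\rangle$ differ by $4\|T^2\Phi_1\|_2^2$. Choose the sign so that $|\langle g,Tg\rangle|\ge L^{-O(1)}$. A given pad shares a factor with $O(YJe^{-L^\epsilon})$ labels. So by Schur's test,
\[ \langle g,W_0g\rangle=\frac{3Y\#\D}{J^K\#\Ss_0}\Big(\langle g,Tg\rangle+O(e^{-L^\epsilon/3})\Big). \]
By \eqref{eq:pads}, $|\langle g,W_0g\rangle|\ge L^{-A}$ for an absolute constant $A$.

Given $W_j$, add two new slots, with elementary walks $T_1,T_2$, and put
\[ W_{j+1}=W_jT_1T_2W_j^*. \]
Averaging over the new slots and using Cauchy's inequality,
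\[ \langle g,W_{j+1}g\rangle=\|TW_j^*g\|_2^2\ge\frac{\langle TW_j^*g,g_0\rangle^2}{\|g_0\|_2^2}\ge L^{-4}\langle g,W_jg\rangle^2. \]
Hence $|\langle g,W_jg\rangle|\ge L^{-(A+4)2^j}$.

The transpose of $W_{j+1}$ is obtained by interchanging the two new slots, so it is as well spread as $W_{j+1}$. Apply Lemma \ref{lem:double} with $W=W_j$ and $W'=T_2W_j^*$, starting from Lemma \ref{lem:start}. We find that $W_j$ is $(\sigma_j,\vartheta_j)$-spread, where
\[ 2L\sigma_j=(2L^2J^{-K})^{2^j},\qquad\vartheta_0=0,\qquad\vartheta_{j+1}=2\vartheta_j+2P^{-1/7}/\sigma_j. \]
Stop at the first $j$ with $\sigma_j\le P^{-1/100}$. Then $\sigma_j\ge P^{-1/50}$, and so $L^{2^j}\le P^{1/(\epsilon K)}$ for large $K$. In particular $2^j\le L$, and $|\langle g,W_jg\rangle|\ge Q^{-1/2}$ once $K\ge2(A+4)/(\epsilon\eta)$.

With two further slots,
\[ \langle g,W_jg\rangle=\langle g,W_jT_1\Phi_1\rangle\pm\langle g,W_jT_1T_2\Phi_1\rangle. \]
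Both walks on the right are $(P^{-1/200},P^{-1/10})$-spread, by Lemma \ref{lem:double} with $\sigma'=1$. Let $U$ be the one giving the larger absolute value, and divide $g$ by $\|g\|_\infty\le P^{o(1)}$.
\end{proof}

\section{The Type II estimate: Proof of Proposition \ref{prop:II}}\label{sec:upper}
\subsection{Submatrices selected by congruences}
Let $\X$ be a finite set. Suppose that each $x\in\X$ carries a class $\omega_x\bmod q_x$, where $q_x$ is a product of two distinct primes from $(P,2P]$. Call $x$ \textsf{present at time $h$} if $h\equiv\omega_x\pmod{q_x}$. For a matrix $\M$ on $\X$, let $\M_h$ be its restriction to the indices present at time $h$. Put
\[ \X(d,\omega)=\{x:d\mid q_x,\ \omega_x\equiv\omega\ (\mathrm{mod}\ d)\}. \]
The following is an arithmetic analogue of bounds for random submatrices (cf.\ \cite{RV07}).

\begin{lem}\label{lem:random} Let $\M$ be real and symmetric, with $\M(x,x')=0$ unless $(q_x,q_{x'})=1$. Suppose that $\|\M\|\le\theta P^2$. Suppose also that each submatrix on $\X(d,\omega)\times\X(d',\omega')$ with $dd'>1$ has norm at most $\zeta P^2/\sqrt{dd'}$. If $R$ is a positive integer and $H_0\ge(2P)^{4R+4}$, then
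\[ \#\{|h|\le H_0:\|\M_h\|>2\theta\}\ll H_0\,\#\X\,(36R^2\zeta/\theta)^{2R}. \]
\end{lem}
\begin{proof} Give $h\in\Z$ probability proportional to $(\sin t/t)^2$, where $t=\pi h/(2H_0)$. Each $|h|\le H_0$ has probability $\gg1/H_0$. By Poisson summation, $h$ is exactly uniform to every modulus up to $H_0$.

Let $\F$ be the Hilbert space of functions $\Psi(x,h)$ vanishing unless $x$ is present, with $\|\Psi\|^2=\mathbb E\sum_x\Psi(x,h)^2$. The matrix $\M$ acts on $\F$ through $\M_h$. For $k\le2R$, let $\F_k$ consist of the functions
\[ \Psi(x,h)=1_{x\text{ present}}\sum_w\psi_{x,w}(h). \]
Here $w$ runs over products of at most $k$ distinct primes from $(P,2P]$, the function $\psi_{x,w}$ is a linear combination of the $e(jh/w)$ with $(j,w)=1$, and $\psi_{x,w}=0$ unless $(w,q_x)=1$. This decomposition is orthogonal:
\begin{equation}\label{eq:orth} \|\Psi\|^2=\sum_{x,w}\frac1{q_xw}\sum_{h\bmod w}\psi_{x,w}(h)^2. \end{equation}
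Let $\pr_k$ be the orthogonal projection onto $\F_k$. Note that $\M\F_k\subset\F_{k+2}$.

Take $k\le2R-2$, $\Psi\in\F_k$, and $\Psi'\in\F_{k+2}$. When we expand $\langle\Psi,\M\Psi'\rangle$, a prime not dividing $q_xq_{x'}$ must divide both moduli $w,w'$ or neither; otherwise the expectation vanishes. Thus $w=d'w_0$ and $w'=dw_0$, where $d\mid q_x$ and $d'\mid q_{x'}$. Using the Chinese remainder theorem to write the arguments,
\[ \langle\Psi,\M\Psi'\rangle=\sum_{\substack{w_0,\ y\bmod w_0\\d,\ \omega\bmod d\\d',\ \omega'\bmod d'}}\frac1{w_0}\sum_{\substack{x\in\X(d,\omega)\\x'\in\X(d',\omega')}}\frac{\M(x,x')}{q_xq_{x'}}\,\psi_{x,d'w_0}(\omega',y)\,\psi'_{x',dw_0}(\omega,y). \]
Apply the hypotheses to the inner sum, then Cauchy's inequality and \eqref{eq:orth}. The terms with $d=d'=1$ contribute at most $\theta\|\Psi\|\|\pr_k\Psi'\|$. The others contribute at most $36R^2\zeta\|\Psi\|\|\Psi'\|$. Indeed, each summand of \eqref{eq:orth} occurs for at most $4$ values of $d$ and $9R^2$ values of $d'$, and similarly for $\Psi'$. Consequently, for every $\Psi'\in\F$,
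\[ \|\pr_k\M\Psi'\|\le\theta\|\pr_k\Psi'\|+36R^2\zeta\|\pr_{k+2}\Psi'\|. \]

Let $\mathcal E\subset\F$ be the spectral subspace on which $|\M|>2\theta$, and let $\lambda_k$ be the norm of $\pr_k$ on $\mathcal E$. Each unit vector of $\mathcal E$ is $\M\Psi'$ for some $\Psi'\in\mathcal E$ of norm at most $1/(2\theta)$. Hence $\lambda_k\le(36R^2\zeta/\theta)\lambda_{k+2}$, and so $\lambda_0\le(36R^2\zeta/\theta)^R$.

The coordinate vector at $x$, cut off to the times when $x$ is present, lies in $\F_0$ and has norm at most $1$. The squared norms of the projections of these vectors to $\mathcal E$ add up to the expected number of eigenvalues of $\M_h$ outside $[-2\theta,2\theta]$. This expectation is therefore at most $\#\X\lambda_0^2$.
\end{proof}

\subsection{Completion of the proof}
Let $U$ and $g$ be as in Proposition \ref{prop:lower}. We obtain a contradiction by showing that $|\langle g,U\Phi_1\rangle|\le Q^{-1+o(1)}$.

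Since $\|\Phi_1\|_\infty\le P^{o(1)}$, we may discard the exceptional part of $U$ and restrict $g$ to vertices with $(m,s)\le P$. Put $\psi=U^*g$. Then $|\psi|\le1$, and $\psi$ is supported on $|s|\le L^{O(1)}N$, by \eqref{eq:move}. By Lemma \ref{lem:prune} and the symmetry of $B$, it is enough to prove that $\|B\psi\|_2\le Q^{-1+o(1)}$.

There are $P^{o(1)}$ pairs of cofactors. Fix those of $a$ and $b$ to be $c$ and $c'$, and let $B'$ be the corresponding part of $3YB$. It suffices to prove that
\begin{equation}\label{eq:goal} \sum_{\mathbf s,v}(B'\psi)(\mathbf s,v)^2\le Q^{-2+o(1)}XP^2\#\Ss. \end{equation}

\subsubsection*{Repeated primes}
Expand the square into pairs of terms, with labels $b_1,a_1$ and $b_2,a_2$. The pairs with $b_1=b_2$ contribute at most $Q^{O(1)}XP\#\Ss$, by Lemma \ref{lem:deg}(ii) and \eqref{eq:numass}. (Regularity gives $(bm,s)\le4YG$.)

Now fix four labels with $b_1\ne b_2$. Fix $m$, and write $s=s_0+jm$. In each term, a given defect allows at most $G$ values of $r$. Each of these determines $j$ modulo the leading prime of $b_i$, which does not divide $r$ by regularity. So these pairs have mean absolute weight at most $Q^{O(1)}P^{-2}$. There are $O(LP^3)$ quadruples in which a leading prime is repeated or divides $S$. We may therefore assume that the four leading primes are distinct and do not divide $S$.

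\subsubsection*{Reduction to finite matrices}
An \textsf{extended state} is a state together with two labels $a_1,a_2$ having cofactors in $\{c,c'\}$ and distinct leading primes. Let $q$ be the product of these primes. The \textsf{place} of the extended state is $a_1a_2s/(Sm)$. In contrast to \S\ref{sec:walks}, the new labels appear in the numerator.

Let $B_i$ be the matrix on extended states that follows a term of $B'$, replacing $a_i$ by $b_i$, with weight $\kappa$ of the defect. We require that the three leading primes involved be distinct and not divide $S$. What remains of \eqref{eq:goal} is the quadratic form at $g$ of
\begin{equation}\label{eq:product} UB_1^*B_2U^*, \end{equation}
with counting measure, and with the paths having $b_1=b_2$ omitted. If $a_*$ is the unchanged label, a step of $B_i$ changes the place by
\begin{equation}\label{eq:place} \frac{a_*(bmn-ars)}{Smr}. \end{equation}
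By this and \eqref{eq:move}, all places on a path of \eqref{eq:product} lie within some $\varrho\asymp LY^2/(M^2\min S)$ of each other.

Put $\Omega=(cc')^2$. If $q\mid h$, then adding $h\Omega$ to the place is a power of the shear. Adjust $\varrho$ so that $[0,\Omega)$ splits into intervals $I$ of length $\varrho$. Let $I^+$ be the concentric interval of length $3\varrho$. Group the paths according to the \textsf{window} $I+h\Omega$ containing the place of their middle state. We need only $|h|\le H_0$, where
\[ H_0\asymp\frac{Y^2N}{\Omega M\min S}\ge X^{1/200-o(1)}. \]
There are $O(X)$ such windows. Their enlargements contain at most $L^{O(1)}XP^2\#\Ss$ extended states in all.

Fix $I$. Consider the extended states with $(m,s)\le P$ and place in $I^++h\Omega$ for some $h\in\Z$. Let $\X$ be the set of their orbits under $h\mapsto h+q$. Each orbit is present at the times in one class modulo $q$. Subtracting $h\Omega$ assigns it a place in $I^+$. Given the labels, $\mathbf s$, and the time, $s/m$ lies in an interval of length $L^{O(1)}/M^2$. Hence $\#\X\le P^{O(\log L)}$.

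The matrices $U$ and $B_i$ descend to $\X$. The entry at two orbits is the entry at any time when both are present, and is zero if there is no such time. This is well defined by shear invariance and \eqref{eq:place}. Form \eqref{eq:product} on $\X$, with the middle place in $I$ and with $b_1\ne b_2$, and call the result $\M$. If both ends of a path are present, so is the whole path. Thus the window $I+h\Omega$ contributes the quadratic form of $\M_h$ at $g$. Also, the moduli at the two ends of a path are coprime.

\subsubsection*{The norm of $\M$}
On $\X$, the matrix $B_i$ preserves $\mathbf s$, the label $a_*$, and the time modulo the leading prime of $a_*$. Fix these, with $h_0$ representing the time class. To an orbit present at time $h$ attach
\[ u=\big(m,\ a_is-(h-h_0)\Omega Sm/a_*\big). \]
For the orbits that occur in $B_i$, this is a regular vertex independent of $h$. The pair $(u,a_i)$ determines the orbit, because the leading prime of $a_i$ does not divide $\Omega Sm$. So $B_i$ is a direct sum of submatrices of the matrix in Lemma \ref{lem:minor}, with the entries having equal leading primes removed.

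In any row or column of $B_i$, the entries with a given new leading prime have absolute sum at most $G\sum|\kappa|\le Q^{O(1)}$. By Schur's test, removing equal leading primes, and later the paths with $b_1=b_2$, has negligible effect on the norms. As $\|U\|\le1$,
\begin{equation}\label{eq:norm} \|\M\|\ll Y^2/Q^2=Q^{-2+o(1)}P^2. \end{equation}
The same observation shows that in any row of $\M$, the entries with $d\mid q_{x'}$ have absolute sum at most
\begin{equation}\label{eq:trivial} Q^{O(1)}P^2/d, \end{equation}
and likewise in any column.

\subsubsection*{The submatrices of $\M$}
For a row $x$, put $\pi_x(d,\omega)=P^{-2}\sum_{x'\in\X(d,\omega)}|\M(x,x')|$. We claim that
\begin{equation}\label{eq:second} \sum_{d>1}\ \sum_{\omega\bmod d}d\,\pi_x(d,\omega)^2\le P^{-1/250}. \end{equation}

First take any measure on $\X$ of mass at most $Q^{O(1)}$ that gives each place mass at most $\sigma$. Follow one step of $|B_i|/P$ or of its transpose. Let $\pi(p,\omega)$ be the resulting mass with new leading prime $p$ and time class $\omega\bmod p$. Then
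\begin{equation}\label{eq:onestep} \sum_{p,\omega}p\,\pi(p,\omega)^2\le Q^{O(1)}(\sigma+P^{-1/6}). \end{equation}
To see this, expand the square. Pairs of steps starting from the same place give the first term.

Now fix two starting orbits with places $y_1\ne y_2$, and fix the two defects. For $k=1,2$, the determinant of the $k$th step is $c_kp-z_k$, where $c_k$ is the new cofactor and $z_k>0$ is the old label minus the defect. By \eqref{eq:place}, the new place is
\[ y_k'=y_k+\frac{a_{*,k}(c_kp-z_k)}{S_km_kr_k}. \]
Since $p\nmid S_kr_k$, presence at time $h$ forces $y_k'+h\Omega\equiv0\pmod p$. Equal time classes therefore give $y_1'\equiv y_2'\pmod p$. On clearing denominators, we get a divisibility condition as in Lemma \ref{lem:divisor}, with all three coefficients nonzero. The determinants supply the two congruences of that lemma. So there are at most $P^{5/6}$ such pairs of steps, and \eqref{eq:onestep} follows.

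Apply \eqref{eq:onestep} to the step $B_1^*$, starting from the measure $U(x,\cdot)$, with $\sigma=P^{-1/200}$. After this step each place has mass at most $Q^{O(1)}/P$, since at most $G$ regular vertices share a slope. So \eqref{eq:onestep} applies to the step $B_2$ as well. The final factor $U^*$ preserves time classes. This handles prime $d$ in \eqref{eq:second}.

If $d=p_1p_2$, with $p_1$ introduced at the first step, the corresponding mass is at most $Q^{O(1)}\pi(p_1,\omega)/P$. Its sum over $p_2$ and the classes modulo $p_2$ is at most $Q^{O(1)}\pi(p_1,\omega)$. So this case follows from the first application of \eqref{eq:onestep}. This proves \eqref{eq:second}, and the same argument works for columns.

Delete the entry $(x,x')$ whenever $d\,\pi_x(d,\omega_{x'})>P^{-1/500}$ for some $d>1$ dividing $q_{x'}$. By \eqref{eq:second}, the deleted entries have absolute row sums at most $P^{2-1/500}$. By \eqref{eq:trivial} and Schur's test, \eqref{eq:norm} remains true. Among the times when $x$ is present, a given $x'$ is present with frequency $O(P^{-2})$. Hence the deleted entries contribute at most $P^{-1/500}L^{O(1)}XP^2\#\Ss$ to \eqref{eq:goal}, summed over all windows. Make the corresponding deletion for columns.

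In the remaining matrix, a submatrix on $\X(d,\omega)\times\X(d',\omega')$ with $d'>1$ has absolute row sums at most $P^{2-1/500}/d'$. Its column sums are bounded by \eqref{eq:trivial}. The case $d>1$ is symmetric. So the symmetric part of the remaining matrix satisfies the hypotheses of Lemma \ref{lem:random}, with
\[ \theta=Q^{-2+o(1)},\qquad\zeta=Q^{O(1)}P^{-1/1000}. \]

Take $R=\lfloor L^{\epsilon/2}\rfloor$. This is allowed, since $\log P\le L^{1-\epsilon}$ gives $(2P)^{4R+4}=X^{o(1)}$. For small $\eta$, the proportion of exceptional windows is at most $P^{O(\log L)-R/1000}$. Each contributes at most $P^{O(\log L)}$, so together they are negligible. The other windows contribute $O(\theta XP^2\#\Ss)$, because their enlargements have bounded overlap.

This proves \eqref{eq:goal}, contradicting Proposition \ref{prop:lower}. Proposition \ref{prop:II} follows, and with it Theorems \ref{thm:f}--\ref{thm:smooth}. \qed

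\section{Concluding remarks on the error term}\label{sec:remarks}
One would like to replace the error in Theorem \ref{thm:f} by a secondary term. Suppose, heuristically, that $h+1$ is prime with probability $\mathfrak S(h)/\log h$. The second-order expansion for smooth numbers then suggests the term
\[ \frac1{\log\log x}\Big(\gamma-\sum_p\frac{\log p}{(p-1)^2}\Big)\int_1^\infty\frac{\rho'(u)}{u}\,\mathrm{d}u, \]
whose coefficient is nonzero. This is why we expect the exponent $1$ to be sharp.

We have not proved such a formula, and there are two obstacles. First, it is sensitive to the primes $p$ for which every prime factor of $(p-1)/2$ exceeds a fixed power of $p$, and Proposition \ref{prop:II} says nothing about these. Second, Lemma \ref{lem:KP} alone leaves an error of order $\log\log\log x/\log\log x$.

\begin{thebibliography}{99}
\bibitem{BG08} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.
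\bibitem{EP21} Z. Engberg and P. Pollack, \emph{The reciprocal sum of divisors of Mersenne numbers}, Acta Arith. \textbf{197} (2021), 421--440.
\bibitem{erdos71} P. Erd\H{o}s, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J. Math. \textbf{9} (1971), 43--48.
\bibitem{EKP91} P. Erd\H{o}s, P. Kiss, and C. Pomerance, \emph{On prime divisors of Mersenne numbers}, Acta Arith. \textbf{57} (1991), 267--281.
\bibitem{FR22} \'E. Fouvry and M. Radziwi\l\l, \emph{Level of distribution of unbalanced convolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 537--568.
\bibitem{HR} H. A. Helfgott and M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.
\bibitem{KP05} P. Kurlberg and C. Pomerance, \emph{On the periods of the linear congruential and power generators}, Acta Arith. \textbf{119} (2005), 149--169.
\bibitem{lichtman} J. D. Lichtman, \emph{Improved bounds for the binary Chowla conjecture}, arXiv:2611.28392.
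\bibitem{NT98} M. Nair and G. Tenenbaum, \emph{Short sums of certain arithmetic functions}, Acta Math. \textbf{180} (1998), 119--144.
\bibitem{PD} OpenAI, \emph{The Poisson--Dirichlet law for prime predecessors}, preprint, September 24, 2026, \texttt{github.com/openai/math}.
\bibitem{ERH} OpenAI, \emph{The extended Riemann hypothesis for Dedekind zeta functions}, preprint, December 11, 2026, \texttt{github.com/openai/math}.
\bibitem{RV07} M. Rudelson and R. Vershynin, \emph{Sampling from large matrices: an approach through geometric functional analysis}, J. ACM \textbf{54} (2007), Art. 21.
\bibitem{shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.
\bibitem{shunia} J. M. Shunia, \emph{Infinitely many Williams numbers}, arXiv:2612.38104.
\bibitem{tenenbaum} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, third ed., American Mathematical Society, Providence, RI, 2015.
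\end{thebibliography}

\end{document}
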